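\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{theorem}
\usepackage{amsmath,amsfonts}
\usepackage{natbib}
\usepackage{geometry}

\theorembodyfont{\rmfamily}
\newtheorem{theorem}{Theorem}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{A Short Proof of the Greedy Bound for\\ Min Sum Ordering Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
The Min Sum Ordering Problem (MSOP) of Happach, Hellerstein and Lidbetter is a common generalization of Min Sum Set Cover and many scheduling, search and testing problems. Their main theorem says that if costs are subadditive and feasible sets are closed under union, then any greedy chain whose steps have density within a factor $\alpha$ of the best is a $4\alpha$-approximation. We give a short proof of this theorem. We compare the greedy chain with an optimal chain slowed down by a factor of $2\alpha$. One inequality, integrated once, shows that the greedy objective value is at most $2\alpha$ times the optimum plus half of itself. The proof uses no prices, histograms or linear programs.
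\end{abstract}

\section{Introduction}
\label{sec:introduction}

When a machine processes jobs or a searcher looks for a hidden target, the quality of a plan is often measured by how long one waits on average. A natural rule is to do next whatever gains the most per unit of time. In a wide range of such problems this rule is within a factor of $4$ of optimal. The purpose of this note is to give a simple reason why.

The setting is the {\em Min Sum Ordering Problem} ({\em MSOP}) of \cite{HHL20}. An instance has a finite set $V$, a family $\cF \subseteq 2^V$ with $\emptyset, V \in \cF$, and two functions $f,g:\cF \to \mathbb{R}$, the {\em cost} and the {\em weight}. Both vanish on $\emptyset$ and are non-decreasing under inclusion. A {\em chain} $\cS=(S_i)_{i=0}^k$ is a strictly increasing sequence of members of $\cF$ from $S_0=\emptyset$ to $S_k=V$. One seeks a chain, of any length, that minimizes
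\[
C(\cS)=\sum_{i=1}^k f(S_i)\big(g(S_i)-g(S_{i-1})\big).
\]
We call $f$ {\em subadditive} if $f(S\cup T)\le f(S)+f(T)$ for all $S,T\in\cF$ with $S \cup T \in \cF$. Subsection~\ref{sec:subadd} compares this with the wording of \cite{HHL20}.

For members $S\subset U$ of $\cF$, where $\subset$ denotes strict inclusion, the {\em marginal density} is
\[
\rho_S(U)=\frac{g(U)-g(S)}{f(U)-f(S)},
\]
taken to be $\infty$ when the denominator is zero. Given $\alpha \ge 1$, the chain $\cS$ is {\em $\alpha$-greedy} if $\rho_{S_{i-1}}(U)\le\alpha\,\rho_{S_{i-1}}(S_i)$ for every $i=1,\ldots,k$ and every $U\in\cF$ with $S_{i-1}\subset U$. The result we reprove is Theorem~1 of \cite{HHL20}.

\begin{theorem}\label{thm:main}
Let $\cF$ be closed under union, let $f$ be subadditive and let $\alpha\ge1$. If $\cS$ is an $\alpha$-greedy chain, then $C(\cS)\le 4\alpha\,C(\cT)$ for every chain $\cT$.
\end{theorem}

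The factor $4$ was first obtained for Minimum Color Sum by \cite{BBHST98}. \cite{FLT04} proved it for {\em Min Sum Set Cover} ({\em MSSC}) by a histogram argument, and showed that any smaller constant is NP-hard to achieve. That argument was adapted by \cite{SG08}, \cite{MMW17} and, recently, \cite{Szy26}, among others. It is also the argument of \cite{HHL20}, which is the only previous proof of Theorem~\ref{thm:main} in full generality that we know of. It gives each greedy step a price, equal to the remaining weight divided by the density. A summation by parts shows that the histogram of prices has area $C(\cS)$. This histogram is then rescaled along both axes and shifted, and a comparison of corners shows that it lies under the histogram of $\cT$. For set cover problems there are also proofs by linear programming duality \citep{MBMW05,BBFT21}.

The work closest to ours is that of \cite{ACN22} on adaptive submodular cover, which refines a method of \cite{INZ12} and includes the factor $4$ for MSSC. They write the objective as an integral of non-completion probabilities, and compare the greedy policy at time $t$ with an optimal policy at a rescaled time. To do so they define a normalized greedy score, bound its integral over each suffix of the time axis from above and from below, and evaluate a double integral over all suffixes. The comparison at rescaled times belongs to this line of work, as does the device of bounding the greedy objective partly in terms of itself. The way we use the greedy rule, by testing it against the union of the current set and an optimal set, is standard and appears in \cite{HHL20}.

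Our contribution is the observation that the two chains can be compared directly at each instant, with an error term that integrates to at most half of the greedy objective. This removes the prices, the summation by parts and the geometry of the first approach, and the scores, suffixes and double integral of the second. Steps of zero cost or zero weight need no separate argument.

We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}, using only the definitions above. Section~\ref{sec:special} spells out the argument for MSSC and extends it to higher moments, and Section~\ref{sec:future} closes with a question.

\section{Bounding Greedy Chains}
\label{sec:main}

The proof is in Subsection~\ref{sec:proof}. Subsection~\ref{sec:subadd} is a remark on the hypothesis and is not used in the proof.

\subsection{Proof of the Theorem}
\label{sec:proof}

Think of cost as time. For a chain $\cS$ and $t\ge0$, let $\cS(t)$ be the last set in $\cS$ whose cost is at most $t$.

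\medskip
\textit{Proof of Theorem~\ref{thm:main}.}
The sets that come after $\cS(t)$ are those of cost greater than $t$, so
\begin{equation}\label{eq:remaining}
g(V)-g(\cS(t))=\sum_{i:\,f(S_i)>t}\big(g(S_i)-g(S_{i-1})\big).
\end{equation}
The $i$th term is present for $0 \le t<f(S_i)$, so the integral of~(\ref{eq:remaining}) over $t\ge0$ is $C(\cS)$. The same holds for $\cT$, and replacing $t$ by $t/(2\alpha)$ multiplies the integral by $2\alpha$. Subtracting gives
\begin{equation}\label{eq:difference}
C(\cS)-2\alpha\,C(\cT)=\int_0^\infty\Big(g\big(\cT(\tfrac{t}{2\alpha})\big)-g\big(\cS(t)\big)\Big)\,dt.
\end{equation}

For $t\ge f(V)$ we have $\cS(t)=V$, and the integrand is at most $0$. Any other $t$ lies in an interval $I_i=[f(S_{i-1}),f(S_i))$. Then $\cS(t)=S_{i-1}$, and $\rho_i=\rho_{S_{i-1}}(S_i)$ is finite. Writing $S=S_{i-1}$ and $T=\cT(\frac{t}{2\alpha})$, we have $S\cup T\in\cF$ and
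\begin{equation}\label{eq:key}
g(T)-g(S)\le g(S\cup T)-g(S)\le\alpha\rho_i\big(f(S\cup T)-f(S)\big)\le\alpha\rho_i f(T)\le\tfrac12\rho_i f(S_i).
\end{equation}
The four steps use, in order, the monotonicity of $g$, the greedy rule (the step is trivial if $S\cup T=S$), subadditivity, and $2\alpha f(T)\le t<f(S_i)$.

Since $\rho_i$ times the length of $I_i$ is $g(S_i)-g(S_{i-1})$, the interval $I_i$ contributes at most $\frac12 f(S_i)(g(S_i)-g(S_{i-1}))$ to~(\ref{eq:difference}). Summing over the non-empty intervals,
\[
C(\cS)-2\alpha\,C(\cT)\le\tfrac12\,C(\cS),
\]
which is the theorem. $\Box$

\subsection{The Subadditivity Hypothesis}
\label{sec:subadd}

\cite{HHL20} state subadditivity for disjoint sets, and add in a footnote that for non-decreasing $f$ this is the same as the form used here. Their proof passes from one form to the other by means of
\[
f(S\cup T)\le f(S\setminus T)+f(T)\le f(S)+f(T).
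\]
This is valid whenever $f$ is non-decreasing and subadditive for disjoint sets on a domain that includes $S\setminus T$, for example on $2^V$. So our hypothesis is exactly the inequality that their proof uses.

If the inequality were required only of disjoint members of an arbitrary union-closed family, the statement would be false. Take $V=\{1,2,3\}$, $A=\{1,2\}$, $B=\{1,3\}$ and $\cF=\{\emptyset,A,B,V\}$, in which no two non-empty sets are disjoint. For $M>1$, put
\[
f(A)=g(A)=1,\qquad f(B)=g(B)=g(V)=M,\qquad f(V)=M^2.
\]
The chain $(\emptyset,A,V)$ is $1$-greedy and has objective value $1+M^2(M-1)$, while $(\emptyset,B,V)$ has value $M^2$. The ratio is unbounded in $M$.

\section{A Special Case and an Extension}
\label{sec:special}

\subsection{Min Sum Set Cover}

In MSSC we order the vertices of a hypergraph, and each hyperedge pays the position of its first vertex. The greedy algorithm always picks a vertex that hits the most hyperedges not yet hit. Here the integral becomes a sum, and the whole argument is as follows.

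Let $r_t$ and $r^*_t$ count the hyperedges missed by the first $t$ vertices of the greedy order and of an optimal order, respectively. The objective values are $\mathrm{ALG}=\sum_{t\ge0}r_t=\sum_{t\ge0}(t+1)(r_t-r_{t+1})$ and $\mathrm{OPT}=\sum_{t\ge0}r^*_t$. No vertex hits more than $r_t-r_{t+1}$ of the $r_t$ hyperedges that greedy has left after $t$ steps. Applying this to the first $\lfloor t/2\rfloor$ vertices of the optimal order gives
\[
r_t\le r^*_{\lfloor t/2\rfloor}+\tfrac12(t+1)(r_t-r_{t+1}).
\]
Summing over $t\ge0$ yields $\mathrm{ALG}\le2\,\mathrm{OPT}+\frac12\mathrm{ALG}$.

\subsection{Higher Moments}

For $p>0$, let $C_p(\cS)=\sum_{i=1}^k f(S_i)^p\,(g(S_i)-g(S_{i-1}))$. Changing the slowdown factor gives a bound for each of these objectives. For set cover with $\alpha=1$ and $p \ge 1$, the constant below is known; see \cite{GGKT08}, \cite{BBFT21} and \cite{ACN22}.

\begin{theorem}
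Under the hypotheses of Theorem~\ref{thm:main}, $C_p(\cS)\le(p+1)^{p+1}\alpha^p\,C_p(\cT)$ for every $p>0$ and every chain $\cT$.
\end{theorem}

\textit{Proof.}
Let $\lambda=(p+1)\alpha$. Integrating~(\ref{eq:remaining}) against $pt^{p-1}$ gives $C_p(\cS)$, and likewise for $\cT$, so
\[
C_p(\cS)-\lambda^pC_p(\cT)=\int_0^\infty pt^{p-1}\Big(g\big(\cT(t/\lambda)\big)-g\big(\cS(t)\big)\Big)\,dt.
\]
The integrand is at most $0$ for $t\ge f(V)$. For positive $t\in I_i$, the first three steps of~(\ref{eq:key}) with $T=\cT(t/\lambda)$ bound it by $pt^{p-1}\alpha\rho_i t/\lambda\le\frac{p}{p+1}\rho_i f(S_i)^p$. Summing over the intervals as before shows that the integral is at most $\frac{p}{p+1}C_p(\cS)$. Hence $C_p(\cS)\le(p+1)\lambda^pC_p(\cT)$. $\Box$

\section{Future Work}
\label{sec:future}

The factor $4$ also arises for local search. \cite{MBMW05} proved this for pipelined set cover, and \cite{HLW22} extended it to submodular weight functions that are second-order supermodular, asking whether that extra assumption is needed. Their analysis uses linear programming duality. It would be interesting to know whether local optimality implies an integrated form of~(\ref{eq:key}), and whether this would allow the assumption to be dropped.

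\end{document}
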